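\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\inc}{\operatorname{inc}}
\newcommand{\tcf}{\operatorname{tcf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\on}{{\restriction}}
\renewcommand{\P}{\mathbb{P}}

\title{Antichains in powers of a linear order: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Goldstern and Shelah:
\begin{enumerate}
\item Let $\lambda$ be the length of a scale in a rapidly growing product
of regular cardinals, for instance $\lambda=\aleph_{\omega+1}$, and let
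$n\ge2$. Then some linear order has an antichain of size $\lambda$ in its
$(n+1)$-st power but none in its $n$-th power.
\item Consistently, the largest antichains in the powers $L^2,L^3,\dots$
of a single linear order $L$ can have any prescribed nondecreasing
sequence of infinite sizes. Cohen forcing suffices for this.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
A subset of a partial order $P$ is an \emph{antichain} if no two distinct
members of it are comparable. By $\inc(P)$ we denote the least cardinal
$\kappa$ such that $P$ contains no antichain of size $\kappa$. Powers of
a linear order are always ordered coordinatewise.
\end{Definition}

The question whether $\inc(L^n)$, for a linear order $L$, can depend on
$n\ge 2$ goes back to Haviar and Plo\v{s}\v{c}ica \cite{HP}. Farley
\cite{Fa} found examples at singular cardinals. Goldstern and Shelah
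\cite{GS} settled the regular case: their main theorem produces in ZFC,
for many regular $\lambda$ and every $n\ge2$,
\begin{quote}
a linear order $J$ of size $\lambda$ with
$\inc(J^n)\le\lambda<\inc(J^{n+1})$.
\end{quote}
We reprove this theorem, under the same hypotheses, in
section~\ref{zfc}.

The order $J$ is the one from \cite{GS}, with each summand reversed. Also
from \cite{GS} are the use of a summand that a given $n$-tuple misses and
the reduction to a lower power when a coordinate is constant. What we
replace is the core of the proof, the search for two comparable tuples.
In \cite{GS} a putative antichain is first thinned out to a normal form.
A subclaim then shows that its values are unbounded at almost every
level, a transfinite sequence of separated tuples is built at one such
level, and two of these are found to share an initial segment. We need
none of these steps. We choose \emph{in advance} one tuple for each
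initial segment and bound the chosen tuples by a single function. A tuple
that dominates this function then lies above one of its own
representatives.

Fixing a small dense subfamily and then dominating it is a familiar
device. It occurs in Todor\v{c}evi\'c's work on unbounded families (see
\cite{To86,To89}) and in the use of characteristic functions of
elementary submodels in pcf theory. Related linear orders are built from
scales by Shelah in \cite[II, \S4]{Sh} and \cite[\S3]{Sh462}. Under CH,
Carroy, Levine and Notaro \cite{CLN} separate consecutive powers by
diagonalization, in their work on $n$-entangled sets of reals.

In section~\ref{con} the same argument gives the consistency theorem of
\cite{GS}. There it was proved by amalgamating conditions in a forcing
designed for the purpose. Here the order is defined explicitly from Cohen
generic functions, and the arithmetic assumption on the prescribed
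cardinals disappears. (The use of Cohen reals to get entangled sets is
due to Abraham and Shelah \cite{AS}.)

\section{The proof in ZFC}\label{zfc}

Throughout this section $\mu$ is an infinite regular cardinal. For
ordinal-valued functions on $\mu$, we write $f<^*g$ if $f(i)<g(i)$ for
all sufficiently large $i<\mu$. The statement
$\tcf(\prod_{i<\mu}\lambda_i,<^*)=\lambda$ means that the product
contains a \emph{scale} of length $\lambda$: a $<^*$-increasing sequence
of length $\lambda$ that is cofinal with respect to $<^*$.

\begin{Theorem}[Goldstern and Shelah]\label{main}
Let $n\ge 2$, and suppose that
\begin{enumerate}
\item the cardinals $\lambda_i$, $i<\mu$, are regular and increase with $i$;
\item $\bigl|\prod_{j<i}\lambda_j\bigr|<\lambda_i$ for all $i<\mu$;
\item $\tcf(\prod_{i<\mu}\lambda_i,<^*)=\lambda$, where $\lambda$ is regular.
\end{enumerate}
Then for some linear order $J$ of size $\lambda$, there is an antichain of
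size $\lambda$ in $J^{n+1}$, and every antichain in $J^n$ has size less
than $\lambda$.
\end{Theorem}

\begin{Remark}
As noted in \cite{GS}, this applies to $\lambda=\theta^+$ whenever
$\theta$ is singular and $\rho^{<\cf\theta}<\theta$ for all
$\rho<\theta$. In particular it applies if $\theta$ is a singular strong
limit or has countable cofinality. Indeed, by \cite[II, 1.5]{Sh} every
singular $\theta$ is the limit of an increasing sequence of regular
cardinals, of length $\mu=\cf\theta$, whose product has a scale of length
$\theta^+$. Any product of fewer than $\mu$ of these cardinals has size
less than $\theta$, so some cofinal subsequence satisfies (2). The scale
restricts to a scale on this subsequence.
\end{Remark}

Let $F$ be the set of terms of a scale witnessing (3). Then $|F|=\lambda$,
and
\begin{equation}\label{dom}
\text{for each $h\in\textstyle\prod_{i<\mu}\lambda_i$, all but fewer than
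$\lambda$ many $f\in F$ satisfy $h<^*f$.}
\end{equation}
Partition $\mu$ into unbounded sets $R_0,\dots,R_n$.

\begin{Definition}\label{twist}
For $R\subseteq\mu$, let $<_R$ be the lexicographic order with the levels
in $R$ reversed. That is, if the ordinal-valued functions $f\ne g$ first
differ at $i$, then
\[
f<_Rg\iff
\begin{cases}
f(i)<g(i)&\text{if }i\notin R,\\
f(i)>g(i)&\text{if }i\in R.
\end{cases}
\]
\end{Definition}

\begin{Definition}
Let $J=\{0,\dots,n\}\times F$ be the ordered sum of the linear orders
$(F,<_{R_\ell})$. Thus $(\ell,f)<(\ell',g)$ iff $\ell<\ell'$, or
$\ell=\ell'$ and $f<_{R_\ell}g$. We call $\ell$ the \emph{label} of
$(\ell,f)$.

We write $a\in J^m$ as $((\ell^a_k,f^a_k):k<m)$. For $i<\mu$, the
\emph{$i$-stem} of $a$ is $a\on i=((\ell^a_k,f^a_k\on i):k<m)$.
\end{Definition}

\begin{Claim}\label{diag}
The tuples $((0,f),\dots,(n,f))$, for $f\in F$, form an antichain in
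$J^{n+1}$.
\end{Claim}

\begin{proof}
The first difference of $f\neq g$ lies in exactly one $R_\ell$. So
coordinate $\ell$ compares the two tuples in one direction, and the
remaining coordinates compare them in the other.
\end{proof}

\begin{Claim}\label{key}
If $1\le m\le n$ and $A\subseteq J^m$ is an antichain, then there is
$S\subseteq J$ with $|S|<\lambda$ such that every tuple in $A$ has an
entry in $S$.
\end{Claim}

\begin{proof}
For each $i<\mu$, let $A_i\subseteq A$ consist of one representative for
each $i$-stem occurring in $A$. By (2) we have $|A_i|<\lambda_i$. Since
$\lambda_i$ is regular,
\[
h(i):=\sup\{f^a_k(i):a\in A_i,\ k<m\}<\lambda_i .
\]
By \eqref{dom}, the set $S=\{(\ell,f)\in J:h\not<^*f\}$ has size less
than $\lambda$.

Suppose that $b\in A$ has no entry in $S$. As $m\le n$, some $\ell\le n$
is not a label in $b$. Take $i\in R_\ell$ so large that $h(i)<f^b_k(i)$
for all $k<m$, and let $a\in A_i$ be the representative of $b\on i$. For
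each $k$, the $k$-th entries of $a$ and $b$ have the same label, their
functions agree below $i$, and
\[
f^a_k(i)\le h(i)<f^b_k(i).
\]
This common label is not $\ell$, so it does not reverse level $i$. Hence
$a$ is strictly below $b$ in every coordinate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $|J|=\lambda$, and Claim~\ref{diag} gives the antichain in
$J^{n+1}$. We show by induction on $m\le n$ that every antichain
$A\subseteq J^m$ has size less than $\lambda$. For $m=0$ there is only one
tuple. For $m\ge1$, Claim~\ref{key} covers $A$ by fewer than $\lambda$
subsets, on each of which some coordinate is constant. Deleting that
coordinate identifies the subset with an antichain in $J^{m-1}$, so it
has size less than $\lambda$. Since $\lambda$ is regular, $|A|<\lambda$.
\end{proof}

\section{Consistency}\label{con}

\begin{Theorem}\label{cohen}
Let $\kappa=\kappa^{<\kappa}$ be infinite, let
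$\kappa\le\lambda_2\le\lambda_3\le\cdots$ be cardinals, and put
$\theta=\sup_n\lambda_n$. Let $\P$ be the Cohen forcing consisting of the
partial functions from $\theta\times\kappa$ to $\kappa$ of size less than
$\kappa$. Then $\P$ is $\kappa$-complete and $\kappa^+$-cc, and it forces
that some subset $I$ of the lexicographically ordered set $2^\kappa$
satisfies $\inc(I^n)=\lambda_n^+$ for all $n\ge2$.
\end{Theorem}

\begin{Remark}
The corresponding theorem of \cite{GS} assumes
$\lambda_n^{<\kappa}=\lambda_n$, which implies $\kappa\le\lambda_n$. (Its
statement in the arXiv version has ``$\kappa$-cc'', a misprint for the
$\kappa^+$-cc asserted in its proof.) With $\kappa=\aleph_0$ we get every
nondecreasing sequence of infinite cardinals.
\end{Remark}

\begin{Notation}
Let $G\subseteq\P$ be generic over $V$. For $\xi<\theta$ define
$f_\xi:\kappa\to\kappa$ by $f_\xi(i)=(\bigcup G)(\xi,i)$. By genericity
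these functions are total and pairwise distinct. For $X\subseteq\theta$ in
$V$, let $\P_X$ be the set of conditions with domain contained in
$X\times\kappa$, and let $G_X=G\cap\P_X$.
\end{Notation}

Note that $\kappa$ is regular. We use the following textbook properties
of Cohen forcing; see \cite[VII \S6 and VIII \S\S1--2]{Ku}.

\begin{Fact}\label{basic}
\begin{enumerate}
\item $\P$ is $\kappa$-complete and $\kappa^+$-cc. So it preserves
cardinals and adds no sequences of ordinals of length less than $\kappa$.
\item If $T\in V$ has size $\kappa$, then each function $T\to\kappa$ in
$V[G]$ belongs to $V[G_X]$ for some $X\in V$ with $|X|\le\kappa$.
\item $G_{\theta\setminus X}$ is $\P_{\theta\setminus X}$-generic over
$V[G_X]$.
\end{enumerate}
\end{Fact}

\begin{Definition}
In $V$, fix $c:\kappa\to\omega$ taking each value on an unbounded set. For
$2\le m<\omega$ and $\ell<m$, let
$R_{m,\ell}=\{i<\kappa:c(i)\equiv\ell\pmod m\}$. In $V[G]$, let
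\[
J=\{(m,\ell,f_\xi):2\le m<\omega,\ \ell<m,\ \xi<\lambda_m\}.
\]
We order $J$ first by the \emph{label} $(m,\ell)$, lexicographically, and
within a label by $<_{R_{m,\ell}}$ (Definition~\ref{twist}, with
$\mu=\kappa$). Stems are defined as before, by keeping the labels and
restricting the functions.
\end{Definition}

\begin{Claim}\label{embed}
$J$ is isomorphic to a subset $I$ of $2^\kappa$.
\end{Claim}

\begin{proof}
The labels have order type $\omega$. Code an element whose label is the
$r$-th one by the string $1^r0$, followed by one string for each value
$\alpha$ of its function, in order. This string is $0^\alpha1$ at a
reversed level and $1^\alpha0$ at any other level. The concatenation has
length $\kappa$, and the coding is order preserving.
\end{proof}

\begin{Claim}\label{key2}
In $V[G]$, if $n\ge2$ and $A\subseteq J^n$ is an antichain, then there is
$S\subseteq J$ with $|S|\le\lambda_n$ such that every tuple in $A$ has an
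entry in $S$.
\end{Claim}

\begin{proof}
Let $T$ be the set of all possible stems, that is, of all $n$-tuples of
labelled sequences in $\kappa^i$, for a common $i<\kappa$. Then $T\in V$
and $|T|=\kappa$. If $s\in T$ is the $i$-stem of a member of $A$, choose
one such member as the representative of $s$, and let $H(s)$ be the
largest value that its $n$ functions take at $i$. For other $s\in T$ let
$H(s)=0$. Choose $X$ for $H$ by Fact~\ref{basic}(2), and put
\[
S=\{(m,\ell,f_\xi)\in J:m\le n\text{ or }\xi\in X\}.
\]
Then $|S|\le\lambda_n$.

Suppose that $b=((m_k,\ell_k,f_{\xi_k}):k<n)\in A$ has no entry in $S$.
Pick $\ell\le n$ different from all the $\ell_k$. Since $\ell\le n<m_k$, no
label in $b$ reverses a level $i$ with $c(i)=\ell$. We show that
\begin{equation}\label{escape}
\text{for some $i$ with $c(i)=\ell$, we have $H(b\on i)<f_{\xi_k}(i)$ for
all $k<n$.}
\end{equation}

Work in $V[G_X]$, which contains $H$, and recall that no $\xi_k$ is in
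$X$. Given $p\in\P_{\theta\setminus X}$, take $i<\kappa$ with $c(i)=\ell$
and $\dom p\subseteq\theta\times i$. Extend $p$ by zeros until it is
defined at all $(\xi_k,j)$ with $k<n$ and $j<i$. This decides $b\on i$,
say as $s$. Now assign the value $H(s)+1$ to each $(\xi_k,i)$. The
conditions obtained in this way form a dense subset of
$\P_{\theta\setminus X}$ lying in $V[G_X]$, so \eqref{escape} follows from
Fact~\ref{basic}(3).

For $i$ as in \eqref{escape}, the representative of $b\on i$ has the same
labels as $b$, agrees with $b$ below $i$, and takes smaller values at the
unreversed level $i$. It is therefore strictly below $b$ in every
coordinate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohen}]
By Fact~\ref{basic}(1) and Claim~\ref{embed}, it suffices to compute
$\inc(J^n)$ in $V[G]$. The sets $R_{n,\ell}$, $\ell<n$, partition
$\kappa$. So, as in Claim~\ref{diag}, the tuples
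$((n,\ell,f_\xi):\ell<n)$ for $\xi<\lambda_n$ form an antichain in $J^n$
of size $\lambda_n$.

On the other hand, Claim~\ref{key2} covers each antichain in $J^n$ by at
most $\lambda_n$ subsets with a constant coordinate, and each of these is
a copy of an antichain in $J^{n-1}$. Antichains in $J^1$ have at most one
element. By induction on $n$, every antichain in $J^n$ has size at most
$\lambda_n$.
\end{proof}

\end{document}
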